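\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\n{{\mathbf n}}
\def\e{\varepsilon}
\def\p{\partial}
\def\R{\mathbb R}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cQ{\mathcal Q}
\def\cO{\mathcal O}
\def\cN{\mathcal N}
\def\wo{w^{\rm out}}
\def\wa{w^{\rm app}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title[Singularity for the complete wave system]{Singularity formation for the complete wave system of nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the damped wave system of nematic liquid crystals in one space dimension forms singularities. For every damping coefficient, gradient blowup from regular data of arbitrarily small energy occurs if and only if the three elastic constants are not all equal. When the splay and bend constants agree, all waves are linearly degenerate, and blowup is possible only where the director is parallel to the direction of propagation. We show that it does occur there, from data in any prescribed Sobolev space. We also find the sharp threshold between damping and the steepening of splay waves.
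\end{abstract}
\maketitle

\section{Introduction}

The local direction of the molecules in a nematic liquid crystal is recorded by a unit vector $\n$. With rotational inertia and a damping coefficient $\mu\ge0$, it obeys \cite{Sax,AH,CZ}
\begin{equation}\label{eq}
\n\times\Big(\n_{tt}+\mu\n_t+\frac{\delta W}{\delta\n}\Big)=0,\qquad |\n|=1,
\end{equation}
where
\[
W=\tfrac\alpha2(\nabla\cdot\n)^2+\tfrac\beta2(\n\cdot\nabla\times\n)^2+\tfrac\gamma2|\n\times(\nabla\times\n)|^2
\]
is the Oseen--Frank energy, and $\alpha,\beta,\gamma>0$ are the splay, twist and bend constants. We study solutions $\n(t,x)$ of one space variable. Writing $\n=(\cos u,\sin u\cos v,\sin u\sin v)$, we have
\begin{gather*}
W=\tfrac12c_1^2u_x^2+\tfrac12c_2^2\sin^2\!u\;v_x^2,\\
c_1^2(u)=\alpha\sin^2u+\gamma\cos^2u,\qquad c_2^2(u)=\beta\sin^2u+\gamma\cos^2u.
\end{gather*}
Splay waves travel with speed $c_1$ and twist waves with speed $c_2$. The two speeds agree at the \emph{poles} $\pm{\mathbf e}=(\pm1,0,0)$. A solution is \emph{planar} if $v$ is constant; then $u$ is allowed to take any real value.

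Glassey, Hunter and Zheng \cite{GHZ} proved that planar solutions can blow up when $\mu=0$. Chen and Zheng \cite{CZ} showed that this persists for $\mu>0$, with arbitrarily small energy, near a state where $c_1'\ne0$. Related blowup results are in \cite{CHL,GG,Sug}. For weak solutions past the singularity, see \cite{BZ,CZZ,CZ,CCD} in the planar case or for $\alpha=\beta$, and \cite{ZZ} for $\beta<\alpha$ away from the poles.

These blowup results come from a Riccati equation whose coefficient is proportional to $c_1'$, so they say nothing when $\alpha=\gamma$. In that case splay waves have constant speed, and twist waves are always linearly degenerate \cite{AH}. If also $\beta=\alpha$, then \eqref{eq} is the damped wave map equation, whose solutions stay regular (see \cite{Gu} for $\mu=0$). To our knowledge the case $\alpha=\gamma\neq\beta$ has remained undecided.

Fix an integer $m\ge3$ and a constant state $\n_*\in\mathbb S^2$. We take data
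\begin{equation}\label{data}
\n(0,\cdot)-\n_*\in H^m(\R),\qquad \n_t(0,\cdot)\in H^{m-1}(\R),\qquad \n\cdot\n_t(0,\cdot)=0,
\end{equation}
and measure their size by
\[
d=\|\n(0,\cdot)-\n_*\|_{H^1}+\|\n_t(0,\cdot)\|_{L^2}.
\]
The energy is $O(d^2)$. Let $T^*$ be the lifespan of the classical solution. If $T^*<\infty$, then $|\n_t|+|\n_x|$ is unbounded on $[0,T^*)\times\R$. Our main result is the following.

\begin{thm}\label{main}
Let $\mu\ge0$ and $m\ge3$. Assume that either
\begin{itemize}
\item[(a)] $\alpha\ne\gamma$ and $\n_*$ is arbitrary, or
\item[(b)] $\alpha=\gamma\ne\beta$ and $\n_*=\pm\mathbf e$.
\end{itemize}
Then for every $\delta>0$ there are data \eqref{data}, equal to $(\n_*,0)$ for $|x|\ge\delta$, such that $d<\delta$ and $T^*<\delta$.
\end{thm}

For $\mu>0$ there are no other cases.

\begin{thm}\label{reg}
Let $\alpha=\gamma$ and $\mu\geq0$.
\begin{itemize}
\item[(i)] If $\beta=\alpha$, then $T^*=\infty$ for all data \eqref{data}.
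\item[(ii)] If $T^*<\infty$, then $\n$ comes arbitrarily close to a pole on $[0,T^*)\times\R$.
\item[(iii)] If $\mu>0$ and $\n_*\ne\pm\mathbf e$, then $T^*=\infty$ whenever $d$ is small enough, however large the initial gradient is.
\end{itemize}
\end{thm}

\begin{col}
Let $\mu\ge0$ and $m\ge3$. All data \eqref{data} give global classical solutions if and only if $\alpha=\beta=\gamma$.
\end{col}

We also identify the exact amount of damping that prevents a splay wave from breaking.

\begin{thm}\label{thr}
Let $\mu>0$, and let $\n_*$ have polar angle $u_*$ with $c_1'(u_*)\ne0$. Assume that $\alpha\ne\beta$ or that the data are planar. Put
\[
H=\sup_{x,\pm}\ \frac{c_1'(u_*)}{2c_1(u_*)}\,(u_t\pm c_1u_x)(0,x).
\]
For every $\eta>0$ there is $d_0>0$ such that, when $d<d_0$,
\[
H\le\mu-\eta\ \Longrightarrow\ T^*=\infty,\qquad H\ge\mu+\eta\ \Longrightarrow\ T^*<\infty.
\]
\end{thm}

No pointwise bound on the twist component is required here. For the data of \cite[Theorem 1.1]{CZ}, with smooth profile $\phi$ and base state $u_0$, the threshold is $c_1'(u_0)\max(-\phi')=\mu$. The sufficient condition given there is $-c_1'(u_0)\phi'(0)>8\mu C_U/C_L$, where $C_L<c_1<C_U$.

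Most of the paper is devoted to Theorem \ref{main}(b), where the singularity comes from an infinite sequence of ever narrower pulses. The data in that case have any prescribed finite regularity. We do not prove that they can be taken in $C^\infty$, as they can in case (a), and we make no claim that this blowup is stable.

Several ideas in the proof come from elsewhere. Its starting point is the equation for polarized waves of Al\`i and Hunter \cite{AH}. Steering a nonlinear equation by a rapidly oscillating control is familiar from \cite{AS}. Blowup through a structure that copies itself at smaller scales appears in \cite{Tao}, and through layers that amplify one another in \cite{CM}. Correcting an approximate singular solution backward in time goes back to \cite{Mer}.

Section 2 writes the system in Riemann variables. Section 3 proves all the results except Theorem \ref{main}(b). Section 4 derives an averaged system near a pole and finds a pulse that reproduces itself. Section 5 turns this pulse into approximate solutions of arbitrarily high order, and Section 6 corrects them to an exact solution.

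\section{The system in Riemann variables}

In any chart, \eqref{eq} is a symmetrizable hyperbolic system for $(\n,\n_t,\n_x)$. We use the standard theory of such systems \cite[Chapter 2]{Maj}: local existence, uniqueness and energy estimates in Sobolev spaces, also within domains of determinacy. The principal coefficients depend only on $\n$. Hence Moser's inequalities show that a solution continues as long as $\n_t$ and $\n_x$ stay bounded.

Away from the poles, with $a=\sin u$, the system reads
\begin{align*}
&u_{tt}+\mu u_t-c_1(c_1u_x)_x=aa'(v_t^2-c_2^2v_x^2)-a^2c_2c_2'v_x^2,\\
&(a^2v_t)_t+\mu a^2v_t-(a^2c_2^2v_x)_x=0.
\end{align*}
Define $R_1,S_1=u_t\pm c_1u_x$ and $R_2,S_2=a(v_t\pm c_2v_x)$. Then
\begin{align}
(\p_t-c_1\p_x)R_1&=\frac{c_1'}{4c_1}(R_1^2-S_1^2)+\frac{a'}aR_2S_2-\frac{c_2'}{4c_2}(R_2-S_2)^2\notag\\
&\qquad-\frac\mu2(R_1+S_1),\label{R1}\\
(\p_t-c_2\p_x)R_2&=(u_t+c_2u_x)\Big[\frac{c_2'}{2c_2}(R_2-S_2)-\frac{a'}aS_2\Big]-\frac\mu2(R_2+S_2).\label{R2}
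\end{align}
The equations for $S_1,S_2$ follow by reflecting $x$. For planar solutions the terms with $R_2,S_2$ are absent.

Denote the four Riemann variables by $Z_j$ and their speeds by $\lambda_j\in\{\pm c_1,\pm c_2\}$. The densities of energy and momentum, $e=\frac14\sum Z_j^2$ and $\pi=\frac14\sum Z_j^2/\lambda_j$, satisfy
\begin{equation}\label{laws}
e_t+\Big(\frac14\sum\lambda_jZ_j^2\Big)_x=-\mu|\n_t|^2,\qquad \pi_t+e_x=-\mu\pi.
\end{equation}
Let $E_0$ be the initial energy.

\begin{lem}\label{flux}
Assume that $\alpha\ne\beta$ and $\sin u$ is bounded below by a positive constant, or that the solution is planar. Then $R_2,S_2$ are bounded on bounded time intervals. Along its own characteristic, each $Z\in\{R_1,S_1\}$ satisfies
\begin{equation}\label{ric}
\dot Z=\frac{c_1'(u)}{4c_1(u)}Z^2-\frac\mu2Z+f,\qquad \int_t^{t+1}|f|\le C(E_0+E_0^{1/2}).
\end{equation}
\end{lem}

\begin{proof}
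The fluxes of energy and momentum through an $i$-characteristic are
\[
\frac14\sum_j(\lambda_j-\lambda_i)Z_j^2\qquad\text{and}\qquad\frac14\sum_j(1-\lambda_i/\lambda_j)Z_j^2.
\]
The difference $c_1^2-c_2^2=(\alpha-\beta)\sin^2u$ has a fixed sign. If $|\lambda_i|$ is the larger speed, the first flux is definite in the variables $Z_j$, $j\ne i$. If it is the smaller speed, the second is definite. Integrating the corresponding law in \eqref{laws} on one side of the characteristic gives
\[
\int_t^{t+1}\sum_{j\ne i}Z_j^2\,dt\le CE_0.
\]
In the planar case the energy law alone gives this along splay characteristics. Now \eqref{ric} follows from \eqref{R1}. Also \eqref{R2} is a linear equation for $R_2$ whose coefficient and source are integrable along the characteristic, and the same holds for $S_2$.
\end{proof}

\section{Away from the poles: Proofs of Theorems \ref{reg}, \ref{thr} and \ref{main}(a)}

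\step1 We first keep the solution near $\n_*$. The energy bound and the inequality $\|g\|_\infty^2\le2\|g\|_2\|g_x\|_2$ give $\|\n(t)-\n_*\|_\infty\le Cd(1+t)^{1/2}$. If $\mu>0$ and $d$ is small, we claim that
\begin{equation}\label{near}
\|\n(t)-\n_*\|_\infty\le Cd\qquad\text{for all }t<T^*.
\end{equation}
Test \eqref{eq} with the tangent field $\xi=(\n\cdot\n_*)\n-\n_*$. We have $|\xi|\le|\n-\n_*|$ and $\xi_x=\n_x+O(|\n-\n_*||\n_x|)$. So the elastic terms give a nonnegative contribution while $\|\n-\n_*\|_\infty$ is small, and
\[
\frac d{dt}\int\Big(\n_t\cdot\xi+\frac\mu2|\n-\n_*|^2\Big)dx\le\int|\n_t|^2dx.
\]
The time integral of the right side is at most $E_0/\mu$. Thus $\|\n-\n_*\|_2\le Cd$, and \eqref{near} follows by continuity.

\step2 We prove Theorem \ref{reg}. If $\alpha=\beta=\gamma=c^2$, the tangent vectors $R,S=\n_t\pm c\n_x$ satisfy
\[
R_t-cR_x=-(R\cdot S)\n-\tfrac\mu2(R+S).
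\]
Hence $(\p_t-c\p_x)|R|\le\frac\mu2|S|$, and symmetrically for $S$. This gives (i). If $\alpha=\gamma\ne\beta$, then $c_1'=0$, so Lemma \ref{flux} bounds the gradient as long as $\n$ stays away from the poles. This gives (ii), and (iii) follows from \eqref{near}.

\step3 We prove Theorem \ref{thr}. We may assume $\eta<\mu$. Put $\rho=c_1'(u_*)Z/(2c_1(u_*))$. By \eqref{ric} and \eqref{near}, as $d\to0$,
\[
\dot\rho=\tfrac12(1+o(1))\rho^2-\tfrac\mu2\rho+\tilde f,\qquad\int_t^{t+1}|\tilde f|=o(1).
\]
Let $H\le\mu-\eta$. To rise from $\mu-\eta$ to $\mu-\eta/2$ within that interval, in a time $T$, would require $\eta/2\le-cT+o(1)(1+T)$ with $c=c(\mu,\eta)>0$. This is impossible for small $d$. Since $\dot\rho\ge-\frac\mu2\rho-|\tilde f|$, $\rho$ is also bounded below. By Lemma \ref{flux}, $T^*=\infty$.

Let $H\ge\mu+\eta$, and follow a characteristic with $\rho(0)\ge\mu+\eta/2$. On a fixed time interval, $\bar\rho=\rho-\int_0^t\tilde f$ differs from $\rho$ by $o(1)$. So $\dot{\bar\rho}\ge c\bar\rho^2$ with $c=c(\mu,\eta)>0$, and $T^*\le1/(c\rho(0))$.

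\step4 We prove Theorem \ref{main}(a). Choose $u_\sharp$ close to $u_*$ with $c_1'(u_\sharp)\neq0$. Take planar data with $u=u_\sharp$ and with $u_t$ a tall, narrow, smooth bump at the origin, of the sign of $c_1'(u_\sharp)$. Then $\rho(0)$, defined with $u_\sharp$, is as large as we like, while the energy is as small as we like. For $\rho(0)\ge2\mu+1$ the last argument applies on $[0,1]$, also when $\mu=0$, and gives $T^*\le8/\rho(0)$. Finally, join $u_\sharp$ smoothly to $u_*$ in $\delta/2\le|x|\le\delta$. This adds $O(|u_\sharp-u_*|\delta^{-1/2})$ to $d$. By finite propagation speed it does not prevent the blowup. \qed

\section{The averaged system near a pole}

From now on $\alpha=\gamma\neq\beta$. By scaling and symmetry, we take $\alpha=\gamma=1$ and $\n_*=\mathbf e$. Put $\kappa=\beta-1$ and $\iota=\operatorname{sgn}\kappa$.

The idea is as follows. A small left-moving wave acts as a control on a narrow right-moving pulse: it decides at each instant which of the two polarizations is the twist wave. By switching rapidly, we make the pulse create a weak pulse of the other polarization, compress it by a large factor $K$, and then fall behind it. The new pulse carries a fraction of the energy that does not depend on $K$. For this reason the process can be repeated infinitely often in finite time, with a control whose regularity grows with $K$.

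\subsection{Polarized waves}
Use the chart $w=u(\cos v,\sin v)\in\R^2$. Write $w^\perp=(-w_2,w_1)$ and $w\wedge w'=w^\perp\cdot w'$. The Lagrangian is that of wave maps minus $\frac\kappa2(\sin u/u)^4(w\wedge w_x)^2$. Hence \eqref{eq} becomes $\cP(w)=0$, where
\begin{equation}\label{P}
\begin{split}
\cP(w)={}&w_{tt}-w_{xx}+\mu w_t-\kappa\cT(w)+\Gamma(w)[w_t,w_t]-\Gamma(w)[w_x,w_x]\\
&+O(|w|^4)w_{xx}+O(|w|^3)[w_x,w_x],\\
\cT(w)={}&(w\wedge w_{xx})w^\perp+2(w\wedge w_x)w_x^\perp.
\end{split}
\end{equation}
All coefficients are smooth, and the Christoffel symbols $\Gamma$ vanish at $0$. The principal part is $w_{tt}-C(w)^2w_{xx}$, with the symmetric matrix
\[
C(w)=\big(I+\kappa(\sin u/u)^2\,w^\perp\otimes w^\perp\big)^{1/2}.
\]
For small $L$ and $\lambda$, introduce the variables
\begin{equation}\label{scale}
y=x-t=Lz,\qquad w=\lambda W,\qquad d\theta=\frac{|\kappa|\lambda^2}{2L}\,dt.
\end{equation}
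From here on $W$ denotes this rescaled unknown. The leading part of $-L^2|\kappa|^{-1}\lambda^{-3}\cP(w)$ is
\begin{equation}\label{red}
W_{\theta z}+\iota\cT(W),
\end{equation}
with $\cT$ taken in the variable $z$. This is the polarized wave operator of \cite{AH}.

Let $W=B(\theta)+U$, where $U$ vanishes for large positive $z$ and the control $B$ satisfies $B_1B_2=0$. The terms of \eqref{red} that are quadratic in $B$ only translate the components of $U$. We remove them by setting
\begin{equation}\label{frame}
U_i(\theta,z)=V_i(\theta,z-\Theta_i(\theta)),\qquad\dot\Theta_1=\iota B_2^2,\quad\dot\Theta_2=\iota B_1^2.
\end{equation}
Primes will denote derivatives in the spatial variable $\zeta$ of $V$. Every such function is recovered from its derivative by integrating from $+\infty$.

Suppose $B_2=0$, and put $F=V_1$, $G=V_2$, $\ell=\Theta_2-\Theta_1$. Apart from the cubic term $\cT(U)$, the vanishing of \eqref{red} means
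\begin{equation}\label{fast}
\begin{split}
\p_\theta F'&=\iota B_1\,(GG''+2G'^2)(\cdot-\ell),\\
\p_\theta G'&=-\iota B_1\big[2(F(\cdot+\ell)G')'-F''(\cdot+\ell)G\big].
\end{split}
\end{equation}
When $B_1=0$, the same formulas hold with the indices exchanged.

\subsection{Cycles}
Label the two polarizations by $F$ and $G$, in either order.

\begin{lem}\label{cyc}
For every $M\in C_c^\infty(\R)$ there are $P>0$ and $b_F,b_G\in C_c^\infty(0,P)$ with $b_Fb_G=0$, such that $\ell(s)=\iota\int_0^s(b_F^2-b_G^2)$ satisfies $\ell(P)=0$ and
\[
\iota\int_0^Pb_F\,\Phi(\ell)\,ds=\int_\R M'\Phi,\qquad\int_0^Pb_G\,\Phi(\ell)\,ds=0
\]
for every continuous $\Phi$.
\end{lem}

\begin{proof}
Let $M$ be supported in $(-r,r)$. Use successive bumps of $b_G,b_F,b_G$ to move $\ell$ from $0$ to $-2\iota r$, then to $2\iota r$, and then back to $0$. Arrange that the middle bump equals a small constant $b_*>0$ while $|\ell|\le r$. Repeat the three bumps with the opposite sign. All the integrals now cancel. Finally, change the constant part of the first middle bump by prescribing $1/b_F=1/b_*+\iota M'(\ell)>0$, and adjust its duration accordingly. Since $b_F\,ds=|d\ell|/b_F$ there, this adds exactly $\int M'\Phi$.
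\end{proof}

We call $b=(b_F,b_G)$, extended periodically, a \emph{cycle} for $M$. With $B=\e^{-1}b(s)$ and $s=\theta/\e^2$, equations \eqref{fast} take the form
\[
\p_sV'=\e\,\cQ(s)[V,V],
\]
where $\cQ(s)$ is periodic, symmetric and bilinear. Put $\bar\cQ=\int_0^P\cQ\,ds$. For even $M$, Lemma \ref{cyc} shows that the averaged system $\p_\sigma V'=\bar\cQ[V,V]$ is
\begin{equation}\label{avg}
F_\sigma=M*\big(G'^2+\tfrac12(G^2)''\big),\qquad G'_\sigma=-2(\varphi G')'+\varphi''G,\qquad\varphi=-M'*F.
\end{equation}

Consider even, compactly supported data in $H^2$. Then $\varphi$ is smooth and odd, and
\begin{equation}\label{tr}
G_\sigma+2\varphi G'=-\int_\zeta^\infty\varphi''G.
\end{equation}
By parity, the right side vanishes outside the convex hull of the support of $G$. So this hull is carried by the velocity field $2\varphi$. The quantity $\|F'\|_2^2+\|G'\|_2^2$ is conserved, and it bounds every derivative of $\varphi=-M*F'$. Thus \eqref{avg} is a transport equation with smooth velocity, coupled to a smoothing equation. It has global solutions, which remain even and compactly supported and keep any higher regularity. On bounded sets of $H^2$ they depend continuously on the data and on $M$, in the $H^1$ norm.

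\subsection{A pulse that reproduces itself}

\begin{prop}\label{fix}
There is an absolute constant $q_0\in(0,1)$ with the following property. For every large $K$ there are even functions $g,M_1,M_2\in C_c^\infty(\R)$ with $\int g=1$, and a number $\nu>0$ with
\[
q:=\nu^2K\in[q_0/100,\,q_0],
\]
such that the following holds. Solve \eqref{avg} with $M=M_1$ for unit time, starting from $(F,G)=(0,g)$. Exchange $F$ and $G$, and solve \eqref{avg} with $M=M_2$ for unit time. Then the final $G$ equals $\nu g(K\zeta)$.
\end{prop}

\begin{proof}
Fix an even $M^0\in C_c^\infty(-1,1)$ of integral one, and an even $M^1\in C_c^\infty(\R)$ equal to $\zeta^2/4$ on $[-6,6]$. Let $\mathcal G$ be the set of even $g$ supported in $[-1,1]$ with $\int g=1$ and $\|g\|_{H^2}\le A$. This set is convex, and compact in $H^1$. For $g\in\mathcal G$, the function
\[
\hat g=\|g'\|_2^{-2}\,M^0*\big(g'^2+\tfrac12(g^2)''\big)
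\]
has integral one and support in $[-2,2]$. By Poincar\'e's inequality, $\|\hat g\|_{H^2}\le A_0$ with $A_0$ independent of $A$. We fix $A$ to be a sufficiently large multiple of $A_0$. All implied constants below are then absolute. Define $N,\eta,M_1,M_2$ by
\[
e^N=4K,\qquad\eta^2e^N=q_0,\qquad M_1=\eta\|g'\|_2^{-2}M^0,\qquad M_2=NM^1.
\]

In the first evolution, $F=O(\eta)$ and $\varphi=O(\eta^2)$. It therefore ends with $F=\eta(\hat g+O(\eta^2))$ in $H^2$, supported in $[-3,3]$, and with $G=g+O(\eta^2)$ in $H^1$, supported in $[-2,2]$.

For the second evolution, we use $M^1$ on the time interval $0\le\sigma\le N$. Write $G=\eta\tilde G(\sigma,\xi)$ with $\xi=e^\sigma\zeta$. Suppose, up to some time, that $\tilde G$ is supported in $[-4,4]$ and $\|\tilde G\|_{H^2}\le3A_0$. Then $\|G\|_{H^1}^2=O(\eta^2e^\sigma)$, so $F$ has changed by $O(\eta^2e^\sigma)$ in $L^1$. Initially, $\varphi=-\frac12\zeta\int F$ on $[-4,4]$. Hence $\varphi+\zeta/2$ is odd and is $O(\eta^2e^\sigma)$ in $C^4([-4,4])$. The same bound holds for
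\[
\tilde\varphi(\xi)=e^\sigma\varphi(e^{-\sigma}\xi)+\xi/2.
\]
Now $\tilde G$ solves \eqref{tr} with $\tilde\varphi$ in place of $\varphi$, and $\int_0^N\eta^2e^\sigma d\sigma\le q_0$. So the support, the $H^2$ norm and the integral of $\tilde G$ change only by $O(q_0)$. For small $q_0$ the supposition therefore persists up to $\sigma=N$.

Put
\[
\nu=\eta\int\tilde G(N,4z)\,dz=\tfrac14\eta(1+O(q_0)),\qquad g^+(z)=\eta\nu^{-1}\tilde G(N,4z).
\]
Then the final $G$ is $\nu g^+(K\zeta)$, we have $g^+\in\mathcal G$, and $\nu^2K=\frac1{64}q_0(1+O(q_0))$. The map $g\mapsto g^+$ is continuous, so Schauder's theorem gives a fixed point. It is smooth, since the first evolution produces a smooth $F$ and the second preserves smoothness.
\end{proof}

\section{Approximate solutions}

Fix an integer $J\ge(100/q_0)^4$. Then choose $K\ge J^{C(m)}$, with $C(m)$ sufficiently large, and apply Proposition \ref{fix}. The construction runs through stages indexed by large integers $k$. In stage $k$ we use \eqref{scale} with
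\[
L=K^{-k},\qquad\lambda=\nu^k,\qquad\e=J^{-k},
\]
and we add the subscript $k$ when needed. Note that
\begin{equation}\label{par}
\e^{1/4}\le\lambda^2/L=q^k\le1,\qquad\lambda/L=(qK)^{k/2}\to\infty.
\end{equation}
Implied constants are independent of $k$. They may depend on $K$ and on the number of derivatives taken.

Let $i\in\{1,2\}$ with $i\equiv k\pmod2$, and let $i'$ be the other index. The pulse has polarization $i$ at the start of stage $k$. Choose cycles for $M_1$ and $M_2$, padded with zeros to have the same period $P$. Let $D$ be the sum of their two values of $\int_0^P|b|^2$. The stage has three parts, and in each formula $\theta$ is measured from the start of the part.
\begin{itemize}
\item[I.] $B=\e^{-1}b(\theta/\e^2)$ runs through $1/\e$ cycles for $M_1$, with $(F,G)=(V_{i'},V_i)$.
\item[II.] The same is done for $M_2$, with $(F,G)=(V_i,V_{i'})$.
\item[III.] One component of $B$ equals $\e^{-2}b_0(\theta/\e^3)$ for $0\le\theta\le\e^3$, where $b_0\in C_c^\infty(0,1)$ and $\int b_0^2=D$. This component is $B_i$ if $\iota=1$, and $B_{i'}$ if $\iota=-1$. In both cases $\Theta_{i'}-\Theta_i$ increases by $D/\e$.
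\end{itemize}
The stage has $\theta$-length $O(\e)$, and
\begin{equation}\label{ints}
\int|B|\,d\theta\lesssim1,\qquad\int_{\rm III}|B|\,d\theta\lesssim\e,\qquad\int|B|^2d\theta=2D/\e.
\end{equation}
Its $t$-length lies between $c\e$ and $C\e^{3/4}$. So we can place the stages on consecutive intervals $I_k=[t_k,t_{k+1}]$ with $t_k\uparrow0$.

At $t_k$ we set $\Theta_1=\Theta_2=y_k/L$. Here $y_{k+1}$ is the final value of $L\Theta_{i'}$ in stage $k$, and the sequence is normalized by $y_k\to0$. Write $\Theta=\max(\Theta_1,\Theta_2)$. The \emph{window} of stage $k$ is
\[
|z|\le X:=200D/\e,\qquad\text{that is,}\qquad|y|\le Y_k:=LX.
\]
We may assume $K\ge1000J$. Then $|\Theta_1|,|\Theta_2|\le3D/\e$. Moreover, for each fixed $C$ and large $k$,
\begin{equation}\label{drop}
\text{at }t=t_{k+1},\text{ the set }\{z\le\Theta_i+C\}\text{ misses the window of stage }k+1.
\end{equation}

\step1 \emph{The control as an incoming wave.} Let $f(t)=\lambda B$ on $I_k$, and $f=0$ for $t\ge0$. Then $|\p_t^af|\lesssim\lambda\e^{-2-3a}$ on $I_k$. Put $\tau=t+y/2$ and $w=e^{-\mu t/2}\omega$. In the variables $(\tau,y)$,
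\[
e^{\mu t/2}\cP(w)=-2\omega_{\tau y}-\mathcal H(\omega),
\]
where $\mathcal H(\omega)$ is $\mu^2\omega/4$ plus terms at least cubic in $\omega$ and its derivatives of order at most two. For $|y|\le1$, define
\[
\omega_0=e^{\mu\tau/2}f(\tau),\qquad\omega_{l+1}=\omega_0+\frac12\int_0^y\!\!\int_\tau^0\mathcal H(\omega_l).
\]
For $\tau\in I_k$, integration from $\tau$ to $0$ gains a factor $\e^{3/4}$. The derivatives lost in the cubic terms are compensated by $\lambda^2\e^{-10}\le1$. Induction on $l$ gives
\[
|\p_\tau^a\p_y^b(\omega_{l+1}-\omega_l)|\lesssim\lambda\e^{-2-3a}\e^{3(l+1)/4},\qquad\tau\in I_k.
\]
Set $\wo=e^{-\mu t/2}\omega_l$, so that $e^{\mu t/2}\cP(\wo)=2(\omega_{l+1}-\omega_l)_{\tau y}$. Given any $j_*$, we take $l$ so large that, for $\tau\in I_k$,
\begin{equation}\label{out}
|\p_\tau^a\p_y^b\wo|\lesssim\lambda\e^{-2-3a},\qquad|\p_\tau^a\p_y^b\cP(\wo)|\lesssim\e^{j_*+1-3a}.
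\end{equation}
We have $\wo=f(t)$ on $y=0$, and $\wo=0$ for $\tau\ge0$. By the choice of $K$, $\wo$ is of class $C^{m+4}$ across $\tau=0$.

\step2 \emph{The residual.} We look for $\wa=\wo+\lambda U$ on the windows. Define
\begin{equation}\label{res}
r(U)=-\frac{L^2}{|\kappa|\lambda^3}\big(\cP(\wo+\lambda U)-\cP(\wo)\big)=U_{\theta z}+\iota\cT(B+U)+\mathcal Z(U).
\end{equation}
Let $\mathcal D=(\e^4\p_\theta,\p_z)$. We consider only functions that vanish for $z\ge\Theta+C$, with $C$ independent of $k$. With norms taken on the window, we write
\[
U\in\cO(j)\ \text{ if }\ \sup_\theta\|\mathcal D^aU_z\|_{L^1}\lesssim\e^j,\qquad
r\in\cO'(j)\ \text{ if }\ \int\|\mathcal D^ar\|_{L^1}d\theta\lesssim\e^j,
\]
for every multi-index $a$ and all large $k$. Note that $U\in\cO(j)$ implies $|\mathcal D^aU|\lesssim\e^j$. The change of frame \eqref{frame} respects these bounds, since $\e^4|B|^2\lesssim1$.

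One term of $\mathcal Z(U)$ is the damping term $\mu|\kappa|^{-1}q^{-k}U_z$. By \eqref{P}, the others arise in three ways: from an additional derivative $\p_t$ at fixed $y$, from two additional powers of $w$, or from $\wo/\lambda-B$. Each of these carries a factor $L\e^{-C_0}$, with an absolute constant $C_0$. For the last one this follows from \eqref{out} and $|y|\le Y_k$. Since $\mathcal Z(0)=0$ and $\e q^{-k}\le\e^{3/4}$, we obtain
\begin{equation}\label{Z}
U,\tilde U\in\cO(0),\ \ U-\tilde U\in\cO(j)\quad\Longrightarrow\quad\mathcal Z(U)-\mathcal Z(\tilde U)\in\cO'(j+\tfrac34).
\end{equation}

\step3 \emph{The first approximation.} Fix a $P$-periodic smooth $\chi\ge0$ that vanishes near $P\mathbb Z$ and has $\int_0^P\chi=1$. In parts I and II, let $\bar V$ be the solution given by Proposition \ref{fix}, evaluated at $\sigma=\e\int_0^s\chi$. In part III keep $\bar V$ constant. Let $\bar U$ correspond to $\bar V$ under \eqref{frame}.

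The operator
\[
\mathcal C(s)=\int_0^s(\cQ-\chi\bar\cQ)
\]
is periodic and vanishes near $P\mathbb Z$. Define $U^0$ through
\[
(V^0)'=\bar V'+\e\,\mathcal C(s)[\bar V,\bar V],
\]
with $\mathcal C=0$ in part III. By Proposition \ref{fix} and \eqref{drop}, $\lambda U^0$ is smooth across $t_{k+1}$ in the window of stage $k+1$. In parts I and II,
\[
\p_\theta(V^0)'=\e^{-1}\cQ(s)[V^0,V^0]+O(1).
\]
Together with \eqref{ints} and \eqref{Z}, this gives $r(U^0)\in\cO'(3/4)$.

\begin{prop}\label{app}
For every $j_*$ there is $U$, with $\lambda U$ smooth on the union of the windows of all large stages, such that $U-\bar U\in\cO(2/3)$ and $r(U)\in\cO'(j_*)$.
\end{prop}

\begin{proof}
Suppose that $U-\bar U\in\cO(2/3)$ and $r=r(U)\in\cO'(j)$, with $j\ge3/4$. It suffices to raise $j$ by $1/2$.

Extend $r$ to $z<-X$ by a bounded extension operator, and let $\tilde r$ be $r$ written in the frames \eqref{frame}. On the whole line, solve
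\begin{equation}\label{lin}
\p_\theta\bar v'=2\e^{-1}\chi(s)\bar\cQ[\bar V,\bar v]-\tilde r,
\end{equation}
omitting the first term on the right in part III. This is the linearization of \eqref{avg} over a bounded interval of $\sigma$, with a source. It is a transport equation with smooth, compactly supported coefficients, coupled to smoothing terms. Its solution operator on $\bar v'$ is therefore bounded in every $W^{n,1}(\R)$, uniformly in $k$.

We must choose the initial values. Let $p_k$ and $\hat p_k$ be the components $i$ and $i'$ of $\bar v'$ at $t_k$. Let $p_{k+1}$ be the final value of $\bar v_{i'}'$ in stage $k$, expressed in the variables of stage $k+1$. Let $\hat p_{k+1}$ be $-\int_{\rm III}\tilde r_i\,d\theta$, expressed in the same variables. The rest of $\bar v_i'$ is supported in $\zeta\le C$, so by \eqref{drop} it misses the next window. Thus $\hat p_k=O(\e_k^j)$ is determined by $r$ alone, and
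\begin{equation}\label{rec}
p_{k+1}=\mathcal Lp_k+f_k.
\end{equation}
Here $\mathcal L$ is independent of $k$. The term $f_k$ depends only on $r$, is $O(\e_k^j)$ in every $W^{n,1}$, and is supported in a fixed half-line $\zeta\le C$.

The operator $\mathcal L$ maps $L^1$ continuously into the smooth functions supported in a fixed interval. Indeed, in part I, $p_k$ acts on polarization $i'$ only through
\[
\p_\sigma\delta F=M_1*\big(2G'\delta G'+(G\,\delta G)''\big),
\]
where $\delta F,\delta G$ denote the perturbations and $G$ is smooth with compact support. In part II, the polarization $i'$ is transported by a compactly supported field. It feels the other polarization only through $\delta\varphi=-M_2*\delta F'$, multiplied by derivatives of the compactly supported background $G$.

In particular, $\mathcal L$ is compact on $L^1$. Choose $j'\in(j-1/20,j)$ so that $\mathcal L$ has no spectrum on the circle of radius $J^{-j'}$. Let $\Pi_s$ and $\Pi_u$ be the spectral projections for the inside and the outside of this circle. The range of $\Pi_u$ is finite dimensional and consists of smooth, compactly supported functions. Starting from a large index $k_1$, with $\hat p_{k_1}=0$, set
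\[
p_k=\sum_{k_1\le l<k}\mathcal L^{k-1-l}\Pi_sf_l-\sum_{l\ge k}\mathcal L^{k-1-l}\Pi_uf_l.
\]
This solves \eqref{rec}, and $\|p_k\|_{L^1}\lesssim\e_k^{j'}$. By \eqref{rec}, the same bound then holds in every $W^{n,1}$, and the supports lie in a fixed half-line.

Let $u$ correspond under \eqref{frame} to the function $v$ given by
\[
v'=\bar v'+2\e\,\mathcal C(s)[\bar V,\bar v].
\]
Then $u\in\cO(j')$. To bound its $\theta$-derivatives, use \eqref{lin} and the estimate $\e^4\sup_\theta\|\mathcal D^ar\|_{L^1}\lesssim\e^j$, which is Sobolev's inequality in $\theta$. Near the junctions of parts and of stages, $B$, $\chi$ and $\mathcal C$ vanish, and the equation is $u_{\theta z}=-r$ on both sides. Hence $\lambda u$ is smooth across them.

By construction,
\[
\p_\theta v'=2\e^{-1}\cQ(s)[\bar V,\bar v]-\tilde r+2\e\,\mathcal C(s)\big([\p_\theta\bar V,\bar v]+[\bar V,\p_\theta\bar v]\big).
\]
So $r(U+u)$ is the sum of the following terms.
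\begin{itemize}
\item The last term above, which lies in $\cO'(j'+1)$.
\item The terms linear in $B$ in part III, and $\iota(\cT(U+u)-\cT(U))$. These lie in $\cO'(j'+1)$ by \eqref{ints} and the length of the stage.
\item $\mathcal Z(U+u)-\mathcal Z(U)$, which lies in $\cO'(j'+3/4)$ by \eqref{Z}.
\item $\e^{-1}\cQ$ applied to the pairs $(V-\bar V,v)$, $(v,v)$ and $(\bar V,v-\bar v)$, where $V$ corresponds to $U$. These lie in $\cO'(j'+2/3)$.
\end{itemize}
Since $j'>2/3$ and $j'+2/3>j+1/2$, the proof is complete.
\end{proof}

\section{Singularity at a pole: Proof of Theorem \ref{main}(b)}

Define $h(t)$ for $t\le0$ by $h(0)=0$ and
\[
h'=-2|\kappa|\lambda^2(|B|^2+\e^{-1})\qquad\text{on }I_k.
\]
By \eqref{frame} and \eqref{ints}, for $t\in I_k$ and $k$ large,
\begin{equation}\label{h}
L/\e\lesssim h\le Y_k/20,\qquad L|\Theta|\le h/4,\qquad U=0\ \text{ for }y\ge h/2.
\end{equation}
Wherever $|W-B|\lesssim1$, we also have $|c_2-1|\le|\kappa||w|^2\le-h'$.

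\step1 \emph{An exact solution in the windows.} Put $n=m+6$. We solve backward in time. In stage $k$, consider
\[
\cP(w)=(1-\chi_k)\cP(\wa)\qquad\text{on}\qquad y\le Y_k/2-h(t)+h(t_{k+1}),
\]
where the cutoff $\chi_k(y)$ equals $1$ for $y\ge-Y_k/4$ and $0$ for $y\le-Y_k/2$. Here $\wa$ is extended to the left of the window as any small smooth function. This region is a backward domain of determinacy. If $w=\wa$ to first order for $y\le-Y_k/2$ at time $t_{k+1}$, then $w=\wa$ for $y\le-Y_k/2-h(t)$. So all estimates take place inside the window.

Let $R,S=(L/\lambda)(w_t\pm C(w)w_x)$, with $w_t$ taken at fixed $x$, and let $Z=(R,S)$. Up to the force, the equation becomes
\begin{equation}\label{RS}
\begin{split}
S_\theta+A_-(W)S_z&=N_-(W)[Z,Z]-\mu|\kappa|^{-1}q^{-k}(R+S),\\
R_\theta-A_+(W)R_z&=N_+(W)[Z,Z]-\mu|\kappa|^{-1}q^{-k}(R+S),\\
W_z&=\tfrac12C(\lambda W)^{-1}(R-S).
\end{split}
\end{equation}
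The matrices $A_\pm=2(C(\lambda W)\pm I)/(|\kappa|\lambda^2)$ are symmetric, and
\[
A_+\ge c\lambda^{-2},\qquad A_-=\iota W^\perp\otimes W^\perp+O(\lambda^2|W|^4).
\]
The functions $N_\pm$, and all derivatives of positive order of $N_\pm$ and $A_\pm$, are $O(1+|W|)$.

By Proposition \ref{app}, the approximate solution satisfies
\begin{equation}\label{bg}
\|Z^{\rm app}\|_{W^{n+2,1}}+\|W^{\rm app}-B\|_{L^2\cap L^\infty}\le C
\end{equation}
on the window. For the $L^2$ bound, note that the components of $\bar U$ have supports of bounded length, and that $\e^{2/3}X^{1/2}\to0$. The constant in \eqref{bg} is determined by $\bar U$. It does \emph{not} depend on $j_*$, provided $k$ is large in terms of $j_*$.

Let $\tilde R,\tilde S,\tilde W$ be the differences between the exact and the approximate quantities. Put
\[
\mathcal Y=X\Big(\sum_{a\le n}\int e^{-z/X}|\p_z^a\tilde R|^2dz\Big)^{1/2},\qquad
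\cN=\|\tilde S\|_{L^1}+\|\tilde S\|_{H^n}+\mathcal Y.
\]
We work under the bootstrap assumption $\cN\le\e^2$. We have $\|\tilde R\|_{L^1}\lesssim\mathcal Y$, and $\tilde W$ vanishes on the left. So the last equation of \eqref{RS} gives
\[
\|\tilde W\|_{L^\infty}+\|\tilde W_z\|_{L^1\cap H^n}\lesssim\cN.
\]
It also shows that replacing $\tilde S$ by $\tilde W_z$ in $\cN$ gives an equivalent norm. In particular, $W-B$ obeys the bound in \eqref{bg}.

Let $\varpi=1+|B|+q^{-k}$, so that $\int\varpi\,d\theta\lesssim1$. Let $\mathfrak f(\theta)$ be the $L^1\cap H^n$ norm of the scaled residual $L^2\lambda^{-3}\chi_k\cP(\wa)$. By \eqref{out} and Proposition \ref{app}, $\int\mathfrak f\,d\theta\le C_{j_*}\e^{j_*}$.

Subtract the two copies of \eqref{RS}. By \eqref{bg}, the differences of the right sides, and the terms $(A_\pm(W)-A_\pm(W^{\rm app}))Z^{\rm app}_z$, are $O(\varpi\cN)$ in $L^1\cap H^n$. The derivatives $\p_z^aA_\pm(W)$, $1\le a\le n$, are $O(\varpi)$ in $L^\infty$. With a dot denoting $-d/d\theta$, we obtain
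\begin{align}
\big(\|\tilde S\|_{H^n}+\|\tilde S\|_{L^1}\big)^{\textstyle\cdot}&\le C(\varpi\cN+\mathfrak f),\label{e1}\\
\dot{\mathcal Y}&\le-\frac{c}{\lambda^2X}\mathcal Y+CX(\varpi\cN+\mathfrak f).\label{e2}
\end{align}
The $H^n$ part of \eqref{e1} is the symmetric energy estimate. For the $L^1$ part, keep the diagonal matrix $\iota B^\perp\otimes B^\perp$ as the principal part. It preserves the $L^1$ norm of each component, and the rest is bounded by
\[
\|A_-(W)-\iota B^\perp\otimes B^\perp\|_{L^2}\|\tilde S_z\|_{L^2}\lesssim\varpi\cN.
\]
The negative term in \eqref{e2} comes from differentiating the weight. All boundary terms have the favorable sign.

Since $\lambda^2X^2\sup\varpi\to0$, the term $X\varpi\cN$ in \eqref{e2} contributes only $o(1)$ times the supremum of $\cN$ so far. Gronwall's inequality then yields
\begin{equation}\label{gr}
\sup_{I_k}\cN\le\Lambda\big(\cN(t_{k+1})+C_{j_*}\e_k^{j_*-1}\big),
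\end{equation}
with $\Lambda$ independent of $k$ and of $j_*$.

To pass from stage $k+1$ to stage $k$, extend $\tilde W_z$ and $\tilde R$ past the right endpoint by a bounded extension operator, cutting them off within unit distance, and then rescale. This multiplies $\cN$ by a factor depending only on $K$ and $n$, which we absorb into $\Lambda$.

Now fix $j_*\ge4$ so large that $\Lambda J^{1-j_*}\le1/2$. Start with zero error at a time $t_{k'}$. Then \eqref{gr} gives $\cN\lesssim\e_k^{j_*-1}$ in all large stages $k<k'$, uniformly in $k'$. This closes the bootstrap and shows that the solution exists. Letting $k'\to\infty$ along a subsequence, we obtain an exact solution $w$ of $\cP(w)=0$ on
\[
\Omega=\bigcup_{k\text{ large}}\{t\in I_k,\ |y|\le Y_k/4\}.
\]
Time derivatives of $w-\wa$ can be recovered from the equation, at the cost of fixed powers of $1/L$. So, by taking $j_*$ larger, we can make all derivatives of $w-\wa$ of order at most $m+4$ smaller than any prescribed power of $L_k$ in stage $k$. In particular,
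\begin{equation}\label{blow}
\sup_{|y|\le h(t_k)}|w_x(t_k,\cdot)|\ge c\,\lambda_k/L_k\to\infty.
\end{equation}

\step2 \emph{Extension to the right.} Fix a large $k$. Choose cutoffs $\chi'$ and $\chi''$ that equal one near the wedge $\{t_{k-1}\le t<0,\ |y|\le h(t)\}$. We take $\chi'$ supported in $\{\tau\ge t_{k-3},\ |y|\le1\}$, with derivatives bounded by powers of $1/\e_k$. We take $\chi''$ supported in $\Omega\cap\{t\ge t_{k-3}\}$, with derivatives bounded by powers of $1/L_l$ in stage $l$. Set
\[
w^\sharp=\chi'\wo+\chi''(w-\wa).
\]
By \eqref{out}, step 1 and the choice of $K$, we have $w^\sharp\in C_c^{m+4}(\R^2)$, with norm $O(\e_k^3)$. By \eqref{h}, $w^\sharp=w$ in the region $t_{k-1}\le t<0$, $h/2\le y\le h$. So $\cP(w^\sharp)=0$ there.

Let $\vartheta(t)$ pass smoothly from $0$ to $1$ on $I_{k-1}$, and define
\[
\Phi=\big(1-\vartheta(t)\mathbf 1_{\{t<0,\ y>h(t)\}}\big)\cP(w^\sharp).
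\]
The function $\cP(w^\sharp)$ vanishes just to the left of the curve $y=h(t)$, $t\ge t_{k-1}$, and $w^\sharp$ vanishes near $\{t=0,\ x>0\}$. Hence $\Phi\in C_c^{m+2}$, and its norm is $O(\e_k^2)$.

The equation $\cP(\hat w)=\Phi$ is also hyperbolic with $x$ as the evolution variable. Solve it with zero data at $x=-2$. Since $\Phi$ is small, the solution exists up to $x=2$, with $H^{m+3}$ norm $O(\e_k^2)$.

The curve $y=h(t)$, $t_{k-1}\le t\le0$, has speed $0<1+h'\le\min(1,c_2)$. Continue it by lines $x=\text{const}$ beyond its endpoints. The region to its left is then a domain of determinacy for the evolution in $x$, and $\Phi=\cP(w^\sharp)$ in that region. So $\hat w=w^\sharp$ there. Consequently, $w$ on $|y|\le h$ and $\hat w$ on $y\ge h/2$ fit together into one classical solution of \eqref{eq} on
\[
\Omega'=\{t_k\le t<0,\ \ t-h(t)\le x\le2|t|\}.
\]

\step3 \emph{Conclusion.} Take the Cauchy data of $w$ and $\hat w$ at $t=t_k$. Cut them off in $-Y_k/4\le y\le-Y_k/8$ on the left, and in $3|t_k|\le y\le4|t_k|$ on the right. The resulting data belong to the class \eqref{data}, and they equal $(\mathbf e,0)$ outside an interval of length $O(|t_k|)$. Since $B=0$ at $t_k$, their size is
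\[
d\lesssim\lambda_kL_k^{-1/2}+\e_k=q^{k/2}+\e_k.
\]
The left boundary of $\Omega'$ has speed $1-h'\ge\max(1,c_2)$, and its right boundary has speed $-2$. So $\Omega'$ is a forward domain of determinacy. The classical solution with these data therefore agrees with ours in $\Omega'$ for as long as it exists. By \eqref{blow}, it cannot be continued up to $t=0$, and so its lifespan is at most $|t_k|$. Taking $k$ large and translating in $t$ and $x$ completes the proof of Theorem \ref{main}. \qed

\end{document}
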